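\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal Circle Packings in a Square]{An Optimality and Uniqueness Result for
Two Infinite Families of Circle Packings in a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the densest packing of $n$ equal circles in a square for infinitely
many $n$. In particular, we prove the conjecture of Nurmela, \"Osterg{\aa}rd and
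aus dem Spring on the sequence $n=2,12,120,1512,\dots$ for all but finitely many
terms. We also lower the boundary coefficient in Oler's inequality for large
squares from $2$ to the optimal value $1+1/\sqrt3$. The main tool is an explicit
estimate for the area which is lost when a packing changes its orientation.
\end{abstract}

\maketitle

\section{Introduction}

In this article we solve the problem of packing $n$ equal circles in a square
along two infinite sequences of values of $n$. Optimal packings are known for
$n\le33$, with computer assistance in the larger cases \cite{M21}, and for $n=36$
(cf.\ \cite{AM}). For the equilateral triangle, Oler's inequality \cite{O61},
\cite{FG69} settles all triangular numbers, and the numbers just below them were
treated recently in \cite{WYZ26}. The problem of proving optimality of an infinite
family in the square is raised in \cite[Section 6]{BDGL}. A candidate, built from
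convergents of $1/\sqrt3$, was proposed by Nurmela, \"Osterg{\aa}rd and aus dem
Spring \cite{NOS99} (see also \cite[Section 7]{LG}). We show that its large
members are the unique optimal packings. To our knowledge, no infinite optimal
family was known before.

The difficulty is that a hexagonal packing can have rows parallel to only two
sides of a square. Along the other two it wastes an area proportional to their
length, which Oler's inequality does not detect. A competitor may try to recover
this area by using several grains. Hence compactness arguments do not suffice, and
we need a lower bound for the cost of grain boundaries with a good constant. We
obtain it by attaching a spin, which records the local orientation, to each
Delaunay edge, and by bounding the discrete curl of the resulting field by the
wasted area. Controlling changes of orientation or phase through a spin and a curl
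is familiar from elasticity, see \cite{LL16}, \cite{KLLR}, but the constants there
are not explicit.

\subsection{Outline of the article}
Section \ref{sec:setup} contains the notation and the results. The local estimates
are proved in Section \ref{sec:spin}. In Section \ref{sec:oler} we sum them up and
obtain the sharp boundary term. In Section \ref{sec:proof} we exclude all defects
and then identify the optimal packing.

\section{The Set-Up and the Main Results}\label{sec:setup}

\subsection{Set-up}
We identify $\mathbb R^2$ with $\mathbb C$ and put $Q=[0,\sigma]^2$. A set is
\emph{separated} if its mutual distances are at least $1$. Angles are real
numbers, with $1\dg=\pi/180$, and $c,C$ are positive absolute constants. We
abbreviate
\[
h=\tfrac{\sqrt3}2,\qquad \kappa=\tfrac14\big(1-\tfrac1{\sqrt3}\big)=0.10566\ldots,
\qquad k=\tfrac{12\kappa}{\pi}=0.40360\ldots
\]

\subsubsection{Grids}\label{sec:grids}
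Let $p,q$ be positive integers with
\begin{equation}\label{eq:pell}
D:=3p^2-q^2\in\{2,3\}.
\end{equation}
They are coprime. The set
\[
G_{p,q}=\{(i/q,j/p):\ 0\le i\le q,\ 0\le j\le p,\ i+j\text{ even}\}\subset[0,1]^2
\]
has $n=\frac12(p+1)(q+1)$ points and minimal distance $(p^{-2}+q^{-2})^{1/2}$. The
case $D=2$ is the family of \cite{NOS99}, with $n=2,12,120,1512,20482,\dots$ The
case $D=3$ gives $n=6,52,621,8281,\dots$

\subsubsection{Cells}
Let $\sigma$ be large and let $X\subset Q$ be a maximal separated set, so that
every point of $Q$ has distance less than $1$ from $X$. The Voronoi edges in $Q$,
together with $\partial Q$, form a connected plane graph with $\#X$ bounded faces.
In degenerate cases we use a combinatorial type which occurs for arbitrarily small
generic perturbations of $X$. Thus all vertices have degree three, and none is a
corner of $Q$. We introduce three kinds of \emph{cells}, each located at the
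vertex or corner which defines it.
\begin{itemize}
\item An interior vertex defines a Delaunay \emph{triangle} $T$. Its circumradius
is less than $1$, so its angles lie between $30\dg$ and $120\dg$. Its sides are
$\ell_1\le\ell_2\le\ell_3$, with opposite angles $A_1,A_2,A_3$.
\item A vertex on $\partial Q$ defines a \emph{boundary edge} $e$, joining the two
nearest points of $X$. Directed counterclockwise, these edges form a closed
\emph{walk}. After rotating the side in question to the bottom, we write
$e=\xi+i\eta=\ell\exp(i\phi)$, and denote the heights of the endpoints by
$y,y'\in[0,1)$. The bisector of $e$ meets the side within distance $1$ of the
endpoints. Therefore $|\phi|\le\arccos(\ell/2)\le60\dg$ and $\xi\ge\ell^2/2$.
\item Each \emph{corner} $o$ of $Q$ is a cell. Here $a,b$ denote the distances
from the two adjacent sides of the point of $X$ nearest to $o$.
\end{itemize}
The deviation of a cell from a perfect one is measured by
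\[
\eps(T)=\ell_3-1,\quad \eps(e)=\ell-1+\dist(\phi,30\dg\Z)+\min\{y,y'\},\quad
\eps(o)=\min\{a,b\}.
\]

\begin{rmk}\label{rmk:peak}
If three consecutive points of the walk belong to one side, and the middle one lies
above the chord of the other two, then their triangle is not acute. Indeed, the
set where the middle point is the nearest of the three meets the side, and its
lowest point is the circumcentre.
\end{rmk}

\subsubsection{Energy}
We define
\begin{gather*}
d(T)=\frac{|T|}h-\frac12,\qquad
d(e)=\Big(\frac12-\kappa\Big)\xi+\frac{\xi(y+y')}{\sqrt3}-\frac12,\\
d(o)=\frac{ab}h+\Big(\frac12-\kappa\Big)(a+b).
\end{gather*}
By Euler's formula, there are $2\#X-2$ triangles and boundary edges in total. As a
chain, the walk equals $\sum\partial T$. Hence
$\sigma^2=\sum|T|+\frac12\sum\xi(y+y')+\sum ab$, while
$4\sigma=\sum\xi+\sum(a+b)$. This yields
\begin{equation}\label{eq:count}
\#X+\sum_{\text{cells}}d=\frac2{\sqrt3}\sigma^2+\Big(1+\frac1{\sqrt3}\Big)\sigma+1.
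\end{equation}

An edge is \emph{short} if its length lies in $[1,1.6]$, and \emph{long}
otherwise. We redistribute energy across long edges. This is a classical device,
which is also used in \cite{WYZ26}. Let
\[
\hat d(T)=d(T)-0.42\sum_{\ell_j>1.6}\cos A_j,\qquad
\hat d(e)=d(e)-\frac{\xi(y+y')}{2\sqrt3}\quad\text{for long }e,
\]
and $\hat d=d$ for all other cells. If a set $\cC$ of cells contains both or
neither of the two cells adjacent to each long edge, then
\begin{equation}\label{eq:transfer}
\sum_{\cC}d\ge\sum_{\cC}\hat d.
\end{equation}
Indeed, the two angles opposite an interior Delaunay edge satisfy
$\cos A+\cos A'\ge0$. If a long boundary edge faces an obtuse angle $A$, then
$y+y'\ge\xi|\cot A|$, because the circumcentre lies in $Q$. Moreover
$\xi^2/(2\sqrt3)>0.47$, since $\xi>1.28$.

\subsection{The main results}
Packing $n$ equal circles in a square is equivalent to finding $m_n$, the largest
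possible minimal distance of $n$ points in $[0,1]^2$.

\begin{thm}\label{thm:main}
There is $p_0$ with the following property. If $p\ge p_0$ and $q$ satisfy
\eqref{eq:pell}, and $n=\frac12(p+1)(q+1)$, then
\[
m_n=\sqrt{p^{-2}+q^{-2}}.
\]
Up to the symmetries of the square, $G_{p,q}$ is the only optimal configuration.
\end{thm}

We do not compute $p_0$. Thus finitely many cases of the conjecture of
\cite{NOS99} remain open, and nothing is claimed for $n=120$ or $n=1512$.

Oler's inequality bounds the size of a separated subset of $Q$ by
$\frac2{\sqrt3}\sigma^2+2\sigma+1$. Our second result improves its linear term.

\begin{thm}\label{thm:oler}
For every $\sigma>0$, a separated subset of $[0,\sigma]^2$ has at most
\[
\frac2{\sqrt3}\sigma^2+\Big(1+\frac1{\sqrt3}\Big)\sigma+C
\]
points. The coefficient $1+1/\sqrt3$ cannot be lowered.
\end{thm}

No computer search enters the proofs. The numerical inequalities reduce to
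evaluating elementary functions at a few points.

\section{The Spin Estimates}\label{sec:spin}

The \emph{spin} of a direction is $s(\phi)=\kappa-k\dist(\phi,60\dg\Z)$. This
function is even and $k$-Lipschitz, with $|s|\le\kappa$ and
$s(\phi+30\dg)=-s(\phi)$. We parametrise short lengths by
\[
\ell=2\sin(30\dg+w)=2\cos\psi,\qquad \psi=60\dg-w,\qquad 0\le w<23.2\dg.
\]
With $\nu=\exp(i\pi/6)/\sqrt3$, so that $\nu+\bar\nu=1$, we set
\[
W(e)=e\big(\nu s(\phi-w)+\bar\nu s(\phi+w)\big)
\quad\text{for short }e=\ell\exp(i\phi),
\]
and $W(e)=0$ for long $e$. Since $W(-e)=-W(e)$, we may extend $W$ to chains.

For short $e$ we also write $W(e)=e(s_++is_-/\sqrt3)$, where
$2s_\pm=s(\phi-w)\pm s(\phi+w)$. Then
\begin{equation}\label{eq:sup}
|s_+|+|s_-|\le\kappa,\qquad |W(e)|\le\kappa.
\end{equation}
To see the second bound, let $x=|\ell^2-2|=2\sin|2w-30\dg|$. Then
$|s_+|\le\frac k2|2w-30\dg|\le\kappa x$. By convexity,
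$3|W|^2/\kappa^2\le\ell^2\max\{1,4x^2-2x+1\}$. This is less than $3$ for
$2\le\ell^2\le2.56$. For $\ell^2\le2$ we use
$3-(2-x)(4x^2-2x+1)=(1-x)(1+6x-4x^2)\ge0$.

\subsection{Triangles}

\begin{lem}\label{lem:short}
Every triangle with three short sides satisfies $d(T)\ge c\,\eps(T)$ and
$|W(\partial T)|\le0.999\,d(T)$.
\end{lem}

\begin{proof}
Let $w_j,\psi_j$ correspond to $\ell_j$. The cosine rule gives $A_2\ge\psi_3$ and
$\cos A_3\ge-0.28$. Thus $2|T|\ge\sin2\psi_3$, which proves the first claim. For
the second one we put
\[
\cE=\sqrt3\,d(T)=\ell_1\ell_2\sin A_3-h,\qquad
\cF=\sqrt3\,|W(\partial T)|/k,\qquad K=2.475.
\]
By \eqref{eq:sup} we may assume $d(T)\le0.32$. As $Kk<0.999$, it suffices to show
$\cF\le K\cE$. From now on we use only that $s$ is $k$-Lipschitz and
$60\dg$-periodic, so we may rotate and reflect $T$.

Since $2|T|\ge\max\{h\ell_1^2,(\ell_2^2-\frac14)^{1/2}\}$, we have
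$\ell_1\le1.281$ and $\ell_2\le1.506$. Hence $w_1<10\dg$, $w_2<19\dg$ and
$1.537w_j\le\ell_j-1\le\sqrt3w_j$ for $j=1,2$. Let
\[
V=\tfrac53(\ell_2-1)\ge2.56w_2,\qquad B=V+2w_2+4\ell_2w_1,\qquad
G=A_3-60\dg-w_1-w_2.
\]
With $\cE_0=2\sin\frac G2\sin(30\dg-\frac G2)$, the addition formulae give
\begin{equation}\label{eq:E}
\cE=\cE_0+2\sin w_2\cos(G+w_2)+2\ell_2\sin w_1\cos(G+w_1+w_2).
\end{equation}
We also record
\begin{equation}\label{eq:base}
V+2w_2\le K\sin2w_2,\qquad 4w_1\le2K\sin w_1\cos30\dg.
\end{equation}
Indeed, after division by $\sin w_2$, the left side of the first inequality is at
most $4.887-0.83w_2+0.34w_2^2$, and the right side is at least
$4.95-2.475w_2^2$.

\medskip
\emph{Step 1: The six spins.} Let the vertices be $0$, $\ell_3$ and
$P=\ell_2\exp(iA_1)$, and let $e_j$ be the counterclockwise edges. Then
$W(\partial T)$ is a combination of values $s(t_j)$, with the following points and
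coefficients:
\begin{align*}
t_1&=A_1-60\dg-w_2:\ \nu e_2,& t_2&=-w_3:\ \nu e_3,\\
t_3&=A_1-60\dg+w_2:\ \bar\nu e_2,& t_4&=60\dg-A_2-w_1:\ \nu e_1,\\
t_5&=60\dg-A_2+w_1:\ \bar\nu e_1,& t_6&=w_3:\ \bar\nu e_3.
\end{align*}
Note that $t_4-t_3=G$. Put $\alpha=t_2-t_1$, $\alpha_\pm=\max\{\pm\alpha,0\}$ and
$\beta=t_6-t_5$. We claim that
\begin{gather}
\max\{t_1,t_2\}\le\min\{t_3,t_4\},\qquad t_3\le t_6,\qquad|\alpha|\le\beta,
\label{eq:order}\\
\max\{\ell_3,\tfrac54\}(\beta+\alpha_-)\le V+1.7w_1\le B-2\ell_1w_2-2\ell_2w_1.
\label{eq:beta}
\end{gather}
We use that $d\ell/dw=2\sin\psi$ and that, for $\{i,j,m\}=\{1,2,3\}$,
\[
\partial A_i/\partial\ell_i=1/(\ell_j\sin A_m),\qquad
\partial A_i/\partial\ell_j=-\cot A_m/\ell_j.
\]
The inequalities $t_1\le t_3\le t_6$, $t_1\le t_4$ and $\beta+\alpha\ge0$ follow
from the ordering of the sides. Next, $t_2\le t_4$ holds because
\[
\ell_3\cos(60\dg+w_3-w_1)=\cos(2w_3-w_1)-\sin(30\dg-w_1)\le\ell_1/2
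\le\ell_3\cos A_2.
\]
The number $\beta-\alpha=2w_3+60\dg-A_3-w_1-w_2$ equals $t_4-t_2$ if
$\ell_3=\ell_2$. It increases with $w_3$, since $\ell_1\sin A_2\ge\sin\psi_3$. So
it is nonnegative.

Now start from the sides $(1,1,\ell_3)$, where $\alpha=\beta=t_3-t_2=0$. Raise
first $\ell_2$ and then $\ell_1$ to their actual values. Along this path
$\cos A_1\le4/5$: on the first part this says
$\ell_2^2+\ell_3^2-1.6\ell_2\ell_3\le1$, which holds by convexity for
$1\le\ell_2\le\ell_3\le1.6$, $\ell_2\le1.56$, and on the second part $A_1$ grows.
The difference $t_3-t_2$ increases along the path, since
$\cot A_3\tan\psi_2\le1$. This proves \eqref{eq:order}.

On the first part, $d\beta/d\ell_2=1/\sin A_3=1/(\ell_3\sin A_1)$, and on the
second part $\beta$ decreases. Hence $\ell_3\beta\le V$ and $\beta\le2w_2$. The
derivatives of $\beta-\alpha$ in $w_2$ and $w_1$ are $\cot A_1\tan\psi_2-1$ and
$\cot A_2\tan\psi_1-1$, both at most $1.31$. Hence
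$1.6(\beta-\alpha)\le2.1(w_1+w_2)\le V+1.7w_1$. Together with
$2w_2(\ell_1-1)\le2.3w_1(\ell_2-1)$, this proves \eqref{eq:beta}.

The six coefficients sum to zero. Sorting the $t_j$ and summing by parts, we write
$W(\partial T)/k$ as a sum over the five gaps. Each term is the sum of the
coefficients to the left of the gap, times a real number of modulus at most the
distance of the gap length from $60\dg\Z$. We call $\sqrt3$ times the modulus of
this partial sum the \emph{weight} of the gap.

If $\alpha\ge0$, we estimate the first and the last gap together. Let
$\beta'\ge\alpha$, and let $\theta\in[0,1]$ satisfy
$\ell_2^2-\ell_1^2\le\theta\ell_1(2\ell_2-\ell_1)$, as $\theta=1$ does. Then
\begin{equation}\label{eq:pair}
\sqrt3\,|\alpha\nu e_2\pm\theta\beta'\bar\nu e_3|\le\theta\beta'\ell_3+\alpha\ell_1.
\end{equation}
This follows by squaring, since
$0\le2\ell_2\ell_3\sin(A_1-30\dg)\le2\ell_2\ell_3(1-\cos A_1)\le\ell_1^2$.

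\medskip
\emph{Step 2: The case $G<0$.} Write $-G=\gamma_1+\gamma_2$ with
$\gamma_1=\min\{-G,2w_1\}$. The first gap has length $|\alpha|$, and its weight is
$\ell_3$ if $\alpha<0$. The second has length $2w_2+G-\alpha_+$ and weight
$\ell_1$. The third has weight $0$. The fourth has length $2w_1-\gamma_1$ and
weight $\ell_2$, or length $\gamma_2$ and weight $\ell_1$. The last has length
$\beta-\gamma_2\ge\alpha$ and weight $\ell_3$. By \eqref{eq:pair} and
\eqref{eq:beta},
\[
\cF\le B-(\ell_1+\ell_2)\gamma_1-\tfrac54\gamma_2.
\]
Since $\ell_1\ell_2\cos A_3\le\ell_1^2/2$, a comparison with $G=0$ in
\eqref{eq:E}, together with \eqref{eq:base}, gives
$K\cE\ge B-\frac54\ell_1^2(\gamma_1+\gamma_2)$. If $\gamma_2>0$, then
$\ell_1^2-1\le4w_1=2\gamma_1$ and $\gamma_2\le w_2-w_1$. It therefore suffices to
note that
\[
\tfrac54\ell_1^2+\tfrac52(w_2-w_1)-\ell_1-\ell_2
\le1.25\ell_1^2-2.44\ell_1+0.63\ell_2-0.19<0.
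\]

\emph{Step 3: A bound for $G\ge0$.} The first gap is as before. The other lengths
are $2w_2-\alpha_+$, $G$, $2w_1$, $\beta$, with weights $\ell_1$,
$\sqrt3|P-\nu\ell_3|$, $\ell_2$, $\ell_3$. With $\tau=60\dg-G-w_1-w_2$ we have
\[
3|P-\nu\ell_3|^2=\ell_1^2+\ell_2^2-2\ell_1\ell_2\cos\tau.
\]
For fixed $G,w_2$, its derivative in $w_1$ is
$4\ell_1\sin\psi_1-4\ell_2\sin(\psi_1+\tau)\le0$. At $w_1=0$ it equals
$4\sin^2(30\dg-\frac G2)-8\sin w_2\sin\frac G2\sin(30\dg-\frac G2-w_2)$. The
subtracted term is nonnegative, because $\beta\ge\alpha$ implies
$G+2w_2\le2w_3$. So the middle gap contributes at most
\[
M_0=2\min\{G,60\dg-G\}\sin(30\dg-G/2)\le0.272.
\]

If $A_3\le90\dg$, then $\cE\ge\sin2w_2$, so $w_2<16.85\dg$ and $\ell_2<1.46$. If
$A_3>90\dg$, then $\ell_2<1.25$. Put $\vartheta=\frac12$ if $\ell_2\le\frac43$,
and $\vartheta=\frac25$ otherwise. Then \eqref{eq:pair} holds with
$\theta=1-\vartheta$. This leaves a portion
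$\vartheta(\beta+\alpha_-)\le\beta$ of the last gap, which we combine with the
middle gap. The argument of $P-\nu\ell_3$ lies in $[30\dg,90\dg]$, and that of
$\bar\nu e_3$ is $-30\dg$. So we may use
$\sqrt{x^2+xy+y^2}\le x+y-(2-\sqrt3)\min\{x,y\}$. The right side is increasing and
$1$-Lipschitz in each variable. By \eqref{eq:beta} we arrive at
\begin{equation}\label{eq:F}
\cF\le B+M-(2-\sqrt3)\min\{\vartheta V,M\}\quad\text{for every }M\ge M_0.
\end{equation}

\emph{Step 4: The case $G\ge0$, $A_3\le90\dg$.} Write $w=w_2$. Since
$G+w\le30\dg$, we may take $M=2.024\,\cE_0$, and
\[
\chi:=\frac{\sin w\,\sin(w+G/2)}{\sin(30\dg-G/2)}\le\sin w.
\]
The first two terms in \eqref{eq:E} add up to $\sin2w+(1-2\chi)\cE_0$. By
\eqref{eq:base} and \eqref{eq:F} it remains to show that
\begin{equation}\label{eq:chi}
(4.95\chi-0.451)\cE_0\le(2-\sqrt3)\min\{\vartheta V,M\}.
\end{equation}
The comparison with $M$ holds whenever $\chi\le\frac15$.

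If $w\le11.5\dg$, then $\sin w<\frac15$ and
$(2-\sqrt3)\vartheta V\ge0.364\sin w$. As $\cE_0\le0.134$, \eqref{eq:chi} follows.

If $w>11.5\dg$, then $G+2w<37.5\dg$, since otherwise
\[
\ell_3^2\ge1+\ell_2^2-2\ell_2\cos(97.5\dg-w)
=3-2\cos37.5\dg+4\sin18.75\dg\sin(41.25\dg+2w)>2.57.
\]
Hence $\chi\le\sin w\sin18.75\dg/\sin(11.25\dg+w)<\frac15$. Also $G<14.5\dg$, so
$M<0.2<\vartheta V$. Again \eqref{eq:chi} follows.

\medskip
\emph{Step 5: The case $A_3>90\dg$.} Here $G>0$ and $\ell_j-1\ge1.649w_j$ for
$j=1,2$. With $\Pi=\ell_1\ell_2$ and $x=|\cos A_3|$ we have $\Pi\le1.28/(1+x)$.
For $M\ge\max\{M_0,V/2\}$, \eqref{eq:F} gives $\cF\le2.66(\Pi-1)+M$. So we need
\[
1.28\big(2.66-K\sqrt{1-x^2}\big)\le(0.5165-M)(1+x).
\]
For $A_3\le100\dg$ we take $M=0.272$. The inequality holds at $90\dg$ and
$100\dg$, and hence in between by convexity. For $A_3\ge100\dg$ we have
$\Pi<1.091$, $w_1+w_2<3.2\dg$ and $G>36.8\dg$. Then $M=0.164$ is admissible, and
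the inequality holds for all $x\le0.28$.
\end{proof}

\begin{prop}\label{prop:tri}
Every triangle cell satisfies $\hat d(T)-1.0001\,|W(\partial T)|\ge c\,\eps(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:short} we may assume $\ell_3>1.6$. With
$N=|W(\partial T)|/\kappa$, we show that $\hat d(T)\ge0.106N+0.0005$. We use
$2|T|\ge\ell_1\ell_2\ell_3/2$, which follows from the bound on the circumradius.

If all sides are long, then $N=0$, $d(T)>0.68$ and $\sum\cos A_j\le\frac32$.

If two sides are long, then $N\le1$ and
$\cos A_2+\cos A_3\le2\sin(A_1/2)\le\ell_1/1.6$. Moreover
$2|T|\ge\ell_1+0.509$. Indeed, $2|T|\ge0.8\sqrt{3.56}\,\ell_1$ if $T$ is obtuse,
and $2|T|\ge\ell_1(2.56-\ell_1^2/4)^{1/2}$ otherwise. Hence $\hat d(T)>0.108$.

If one side is long, put $\Pi=\ell_1\ell_2$ and
$x=\cos A_3\in[-\frac12,\frac12]$. Then
\[
\hat d(T)=\frac{\Pi\sqrt{1-x^2}}{\sqrt3}-\frac12-0.42x,\qquad
\ell_3^2\le1+\Pi^2-2\Pi x,\qquad \Pi\ge x+\sqrt{1.56+x^2}.
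\]
For $x\ge0$ we have $N\le2$. The function
$x\sqrt{1-x^2}+\sqrt{1.56-0.56x^2-x^4}$ is concave, and evaluation at
$x=0,\frac12$ gives $\hat d(T)>0.2126$.

Let $x<0$. By \eqref{eq:sup}, $W(e_j)/\kappa$ lies in the convex hull of $\pm e_j$
and $\pm ie_j/\sqrt3$. Thus
\[
N\le\max\{\ell_3,\ell_2+\ell_1/\sqrt3\}\le\Pi+0.6+(|x|-0.28)_+/1.6.
\]
The resulting lower bound for $\hat d(T)-0.106N$ increases with $\Pi$, and it
exceeds $0.002$ at $x=-0.28$, $\Pi=1$. For $x\le-0.28$ we put $\Pi=1$. The bound
is then concave in $x$, and it exceeds $0.02$ at $x=-\frac12$. For
$z=x+0.28\in[0,0.28]$ we use $\Pi\ge1+0.78z$ and $\sqrt{1-x^2}\ge0.96+z/7$. The
bound is then at least $0.002+(0.513-0.42-0.083)z$.
\end{proof}

\subsection{Sides and corners}
For an edge along the bottom side we put $g(e)=\hat d(e)+\kappa\xi+\im W(e)$.

\begin{lem}\label{lem:wall}
Let $e$ be a boundary edge of the bottom side, or any short edge in $Q$ with
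$|\phi|\le60\dg$. Then
\begin{itemize}
\item[(i)] $\hat d(e)+\re W(e)\ge c\,\eps(e)$,
\item[(ii)] $g(e)-\kappa\eta\ge0$,
\item[(iii)] $g(e)\ge\frac12|\xi-1|+c(y+y')$, provided that $|\phi|\le44\dg$.
\end{itemize}
\end{lem}

\begin{proof}
For long edges, all claims follow from $W=0$, $\xi>1.28$, $|\eta|<\xi$ and
$1.28(\frac12-\kappa)>0.504$. Let $e$ be short, and put
\[
\Delta(\phi)=\frac{\cos\phi-1}2+\frac{\sin2|\phi|}{2\sqrt3}.
\]
Then $d(e)+\kappa\xi\ge\ell\Delta(\phi)+\frac12(\ell-1)+\xi\min\{y,y'\}/h$.
Further, $|W(e)-s(\phi)e|\le k\ell w\le0.44(\ell-1)$. Up to an additional term
$0.06(\ell-1)+\xi\min\{y,y'\}/h$ in our favour, we obtain
\begin{equation}\label{eq:wall}
d(e)+\re W(e)\ge\ell\big(\Delta-(\kappa-s)\cos\phi\big),\qquad
g(e)\ge\ell(\Delta+s\sin\phi).
\end{equation}
On $[0,60\dg]$ the function
$\Delta/\cos\phi=\frac12(1-\sec\phi)+\sin\phi/\sqrt3$ is uniformly concave. It
agrees with the piecewise linear function $\kappa-s$ at $0$, $30\dg$ and $60\dg$.
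This proves (i), and (ii) for $|\phi|\le45\dg$. On $[45\dg,60\dg]$ we have
$\Delta\ge\kappa-s$ by concavity, since $\Delta(45\dg)>0.14$. This completes (ii).

We turn to (iii). As $s$ is even, $|s_-|\le k|\phi|\le k|\eta|/\xi$. Hence
$|\im W(e)|\le0.34|\eta|$, which settles the case $\xi\ge1$. If $\xi<1$, then
\eqref{eq:wall} gives
\[
g(e)-\frac{1-\xi}2\ge|\eta|\Big(\frac{\cos\phi}{\sqrt3}-\tan\frac{|\phi|}2
-|s(\phi)|\Big)+\frac{\xi\min\{y,y'\}}h.
\]
The bracket exceeds $0.12$ on $[0,30\dg]$, is concave on $[30\dg,44\dg]$, and
exceeds $0.004$ at $44\dg$.
\end{proof}

The next lemma will exclude rearrangements at the unoccupied corners of the grid.

\begin{lem}\label{lem:corner}
Consider the walk along the bottom side, from the point $(a,b)$ nearest to the
origin to a point with abscissa $x_*$ and height at most $\frac12$. Let $H$ be its
largest height. Then
\[
\Sigma:=\frac a2+\Big(\frac12-\kappa\Big)b+\sum g(e)\ge\frac12\dist(x_*,\Z)+cH.
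\]
\end{lem}

\begin{proof}
Suppose that a point of the walk lies above the chord of its neighbours, and that
the triangle $T$ of these three points has short sides. Deleting the point lowers
$\Sigma$ by $d(T)-\im W(\partial T)\ge c\,\eps(T)$, by Lemma \ref{lem:short}. The
new edge has $|\phi|\le60\dg$. We repeat this as long as possible. By Remark
\ref{rmk:peak}, the first deletion lowers $\Sigma$ by at least $c\ge cH$. So it
suffices to treat walks which admit no deletion.

If all edges have $|\phi|\le44\dg$, the claim follows from Lemma
\ref{lem:wall}(iii) and $x_*=a+\sum\xi$. Otherwise, let $e$ have $|\phi|>44\dg$.
Then $e$ is short, and its upper endpoint $P$ has height $y\ge0.694$. We show that
$\Sigma\ge0.256$, which suffices. We use
\[
\Sigma\ge\frac a2+\frac b{2\sqrt3}+\sum\big(g(e)-\kappa\eta\big),
\]
where all terms are nonnegative.

If $P=(a,b)$, then $a+\xi\ge|\eta|$, since $P$ is nearest to the origin. Thus
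$a\ge|\sin\phi|-\cos\phi$ and $b\ge|\sin\phi|$. As $\phi<0$, \eqref{eq:wall} gives
$g(e)-\kappa\eta\ge\Delta(\phi)$. Hence
$\Sigma\ge-\frac14+0.788|\sin\phi|>0.29$.

Otherwise let $e'$ be the second edge at $P$. If $e'$ is long, its term is at
least $1.28y/(2\sqrt3)>0.256$. Let $e'$ be short. Since all heights are below $1$,
the point $P$ lies above the chord of its neighbours. This chord is therefore
long. If $z$ is the height difference of the neighbours, then
$\xi+\xi'\ge1.6-0.352z^2$. Let $\xi''$ be the width of the edge from $P$ to the
higher neighbour. Then $\xi''\ge\frac12$, and $\xi''\ge h$ if $z\ge\frac12$. By
\eqref{eq:sup}, $|\im W(e)|\le\kappa|\eta|\le\kappa y$ and $|W(e')|\le\kappa$. So
the terms of $e$ and $e'$ add up to at least
\[
(\xi+\xi')\Big(\frac12+\frac y{\sqrt3}\Big)-1+\frac{z\xi''}{\sqrt3}
-\kappa(y+1+z)\ge0.26+z\Big(\frac{\xi''}{\sqrt3}-\kappa-0.317z\Big)\ge0.26.
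\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:oler}}\label{sec:oler}

We test $W$ against a gradient field which is tangent to the sides. Let
\[
\Phi_0(x_1,x_2)=\tfrac12\big(\sigma+|x_1-x_2|-|x_1+x_2-\sigma|\big),\qquad
\rho(z)=\Big(\sum_{\text{corners}}|z-o|^{-2}\Big)^{-1/2}.
\]
Let $\Phi(z)$ be the average of $\Phi_0(z+10^{-4}\rho(z)\zeta)$ against a radial
mollifier supported in $|\zeta|\le1$. Then $|\nabla\Phi|\le1.0001$ and
$|\nabla^2\Phi|\le C/\rho$. Within distance $2$ of a side, and for $\rho\ge C$, we
have $\Phi=\Phi_0$. There $\nabla\Phi$ is the counterclockwise unit tangent on the
horizontal sides, and the clockwise one on the vertical sides.

For a short edge $e$ from $P$ to $P'$ we set
\[
\omega(e)=s_+\big(\Phi(P')-\Phi(P)\big)
+\frac{s_-}{\sqrt3}\,\nabla\Phi\Big(\frac{P+P'}2\Big)\cdot(ie),
\]
and $\omega(e)=0$ for long edges. We define the \emph{residuals}
\[
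r(T)=d(T)-\omega(\partial T),\qquad r(e)=d(e)+\omega(e),\qquad r(o)=d(o),
\]
and likewise $\hat r$, with $\hat d$ in place of $d$. This construction is
invariant under the symmetries of $Q$. Since $\omega$ is antisymmetric, the sums
of $r$ and of $d$ over all cells agree.

\begin{prop}\label{prop:res}
There is $\rho_0$ such that $\hat r\ge c\,\eps$ for all cells at distance at least
$\rho_0$ from the corners.
\end{prop}

\begin{proof}
For boundary edges this is Lemma \ref{lem:wall}(i), because a quarter turn changes
the sign of $s$. The spins occurring in a triangle differ by at most $C\eps(T)$,
and a constant spin does not contribute to $\omega(\partial T)$. Expanding $\Phi$
at the circumcentre $z$, we obtain
\[
|\omega(\partial T)-\nabla\Phi(z)\cdot W(\partial T)|\le C\eps(T)/\rho(z).
\]
Now Proposition \ref{prop:tri} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oler}]
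We may assume that $\sigma$ is large and that $X$ is maximal. Only boundedly many
cells lie near the corners. Hence \eqref{eq:count}, \eqref{eq:transfer} and
Proposition \ref{prop:res} give
\begin{equation}\label{eq:stab}
\#X+c\sum_{\text{cells}}\eps\le\frac2{\sqrt3}\sigma^2
+\Big(1+\frac1{\sqrt3}\Big)\sigma+C.
\end{equation}
For sharpness, let $p,q,n$ be as in Section \ref{sec:grids} and
$\sigma=pq/\sqrt{p^2+q^2}$. Then $\sigma G_{p,q}$ is separated, and
$4\sigma^2/q^2=1+D/(p^2+q^2)$. As $p\to\infty$, this gives $\sigma-q/2\to0$,
$\sigma-ph\to0$ and $\sigma^2/h-pq/2\to D/(8\sqrt3)$. Therefore
\begin{equation}\label{eq:gap}
\frac2{\sqrt3}\sigma^2+\Big(1+\frac1{\sqrt3}\Big)\sigma+1-n
\to\frac12+\frac D{8\sqrt3}<\frac34.
\end{equation}
In particular, the linear coefficient is optimal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A quantisation result for defects}
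We use the following standard estimates for Lipschitz maps $u$ with values in
$\mathbb R^2$. On the annulus $\{2R<|z|<5R\}$ there are a matrix $F$, the mean of
$\nabla u$, and an infinitesimal rigid motion $u_0$ with
\begin{equation}\label{eq:korn}
\|\nabla u-F\|_{L^2}\le C|D\nabla u|,\qquad
\|u-u_0\|_{L^1}\le CR\|\sym\nabla u\|_{L^1}.
\end{equation}
Here $|D\nabla u|$ is the total variation. These are the Sobolev inequality in
$BV$ and the Korn--Poincar\'e inequality \cite[Chapter II]{T85}. On any square, by
\cite[Theorem 3.1]{FJM02},
\begin{equation}\label{eq:fjm}
\min_{O\in SO(2)}\|\nabla u-O\|_{L^2}\le C\|\dist(\nabla u,SO(2))\|_{L^2}.
\end{equation}
By a \emph{lattice} we mean a congruent copy of the unit triangular lattice.

\begin{lem}\label{lem:local}
Suppose that $\eps\le\delta$ for all cells in $B_{30}(z)$, where $z\in Q$ and
$\delta$ is small. Then in $B_{10}(z)$ the set $X$ and its cells agree, up to
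displacements of size $C\delta$, with $\Lambda\cap Q$ and its cells. Here
$\Lambda$ is a lattice which is symmetric about each side meeting $B_{10}(z)$.
\end{lem}

\begin{proof}
We suppress errors of size $C\delta$. All triangles are unit equilateral. Each
boundary edge has unit length, an endpoint on its side, and $\phi\in30\dg\Z$.

Suppose that $|\phi|=60\dg$. A second edge of the same side at the upper endpoint
would contradict Remark \ref{rmk:peak}. So this endpoint is nearest to a corner.
As $\eps(o)\le\delta$, it is $(0,h)$ in suitable coordinates. But then the other
endpoint $(\frac12,0)$ is nearer, which is absurd. Consequently, the walk along a
side is either a straight row on the side, or a zigzag between the heights $0$ and
$\frac12$.

If a Voronoi region met two sides but not their corner, both coordinates of its
centre would be at least $\frac12$, and hence equal to $\frac12$. The preceding
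point of the zigzag would then lie outside $Q$. So each Voronoi region meets
$\partial Q$ in at most one arc, and the triangles at each point form a single
fan. Passing between adjacent triangles, we find one lattice containing all
points. The shape of the walk shows that this lattice is symmetric about the
sides, and that none of its points in $Q$ is omitted.
\end{proof}

Where Lemma \ref{lem:local} applies, we can \emph{unfold} $X$. We project the
points which are $C\delta$-close to a side onto it, reflect in the sides, and
divide each rhombus between a zigzag and its mirror image along the short
diagonal. This gives a triangulation with six triangles at each vertex. Each edge
length differs from $1$ by at most $C$ times the sum of $\eps$ over the nearby
cells. Mapping the triangles affinely to lattice triangles, we obtain locally an
orientation preserving \emph{developing map} $Y$. It is unique up to lattice
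symmetries. Both $\dist(\nabla Y,SO(2))$ and the jumps of $\nabla Y$ are bounded
by the same local sums.

\begin{prop}\label{prop:quant}
Consider a sequence of configurations, points $z_0\in Q$ and radii $R\to\infty$,
such that each side meeting $B_{7R}(z_0)$ contains $z_0$. Suppose that the sum
$\mu$ of $\eps$ over the cells in $\{R\le|z-z_0|\le6R\}$ tends to $0$. Then there
are $R'\in[3R,4R]$ and a lattice $\Lambda$, symmetric about these sides, such
that the following holds.
\begin{itemize}
\item[(i)] Within distance $10$ of $\partial B_{R'}(z_0)$, the set $X$ and its
cells agree with $\Lambda\cap Q$ and its cells, up to displacements whose sum
tends to $0$.
\item[(ii)] The set $\cC$ of cells in $B_{R'}(z_0)$ satisfies
$\dist(\sum_{\cC}r,\,t+\Z)\to0$. Here $t=\frac14$ if $z_0$ is a corner which does
not belong to $\Lambda$, and $t=0$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
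\emph{Step 1: Rigidity.} We unfold $X$ on the annulus $\{2R<|z-z_0|<5R\}$. On some
concentric circle, the edge errors of the triangles which it meets sum to at most
$C\mu/R$. Continued along this circle, $Y$ stays within $C\mu$ of a rigid motion.
The monodromy of $Y$ is thus a lattice symmetry which moves a triangle by at most
$C\mu$, so it is trivial. Hence $Y$ is defined on the whole annulus. It conjugates
the reflections in the sides to lattice reflections. We place the target lattice
$\Lambda$ so that these reflections coincide.

We have $|D\nabla Y|\le C\mu$. By \eqref{eq:korn}, after rotating $\Lambda$, the
map $u(z)=Y(z)-z$ satisfies $\|\nabla u\|_{L^2}\le C\mu$. If there is a
reflection, the mean of $\nabla Y$ is diagonal, so at most a half turn about $z_0$
is needed. Since $|\sym\nabla u|\le C\dist(\nabla Y,SO(2))+C|\nabla u|^2$, we
obtain $\|u-u_0\|_{L^1}\le CR\mu$. By averaging, we may assume that $u_0$ respects
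the reflections. Poincar\'e's inequality for $u$ gives $|\nabla u_0|\le C\mu/R$.
Hence $z+u_0(z)$ is within $C\mu^2/R$ of a rigid motion. Absorbing this motion
into $\Lambda$, we arrive at $\|u\|_{L^1}\le CR\mu$. As $u$ is piecewise affine,
the sum of $|u|$ over the vertices obeys the same bound. Averaging over $R'$
proves (i).

\medskip
\emph{Step 2: Counting.} The chain $\gamma=\sum_{T\in\cC}\partial T-\sum_{e\in\cC}e$
is supported near $\partial B_{R'}(z_0)$. If it has endpoints, we close it by
dropping perpendiculars to the sides and following $\partial Q$ through $z_0$. Let
$A$ be the enclosed signed area, $L$ the length used on $\partial Q$, and $m$ the
number of triangles and boundary edges in $\cC$. Then
\[
\sum_{\cC}r=A/h+(\tfrac12-\kappa)L-\omega(\gamma)-m/2.
\]
Let $\cC'$ be the set of cells of $\Lambda\cap Q$ bounded by the corresponding
chain. By (i), the first three terms change by $o(1)$ on passing to $\cC'$. The
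Voronoi graph is trivalent, so $m$ has the parity of the number of graph edges
leaving $\cC$. This number is the same for $\cC'$. Hence
$\sum_{\cC}r-\sum_{\cC'}r\in\Z+o(1)$.

On $\Lambda$ the spin is constant, so $r(T)=0$. Away from the corners also
$r(e)=0$, since $d(e)=-\kappa\xi$ on a row and $d(e)=\kappa\xi$ on a zigzag. If
$z_0$ is a corner, we may assume by symmetry that $z_0=0$ and that the rows are
horizontal. The nearest lattice point is then $(2t,0)$. The chain runs from a
point with abscissa $x_*$ near the bottom side to a point with ordinate $y_*$ near
the left side. For $\cC'$ we find $\sum d=\kappa(y_*-x_*)+t$ and
$\omega(\gamma)=\kappa(y_*-x_*)$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\sigma=pq/\sqrt{p^2+q^2}$. It suffices to show that, for large $p$, every
maximal separated set $X\subset Q$ with $\#X\ge n$ is a copy of $\sigma G_{p,q}$
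under a symmetry of $Q$. We consider a sequence of counterexamples with
$p\to\infty$, and pass to subsequences freely. By \eqref{eq:stab},
\eqref{eq:count} and \eqref{eq:gap},
\begin{equation}\label{eq:budget}
\sum_{\text{cells}}\eps\le C,\qquad\sum_{\text{cells}}r\le\frac34.
\end{equation}

\emph{Step 1: Exclusion of defects.} We show that $\max\eps\to0$. By
\eqref{eq:budget} and the pigeonhole principle, there is $R\to\infty$ with
$R=o(\sigma)$ for which Proposition \ref{prop:quant} applies at all four corners.
Let $\cC_j,t_j$ be the resulting sets and numbers.

Consider one corner, in the coordinates of the previous proof. By Proposition
\ref{prop:quant}(i), we have $\omega(\gamma)=\kappa(y_*-x_*)+o(1)$ and
$\im W(\gamma)=\kappa y_*+o(1)$. Also $\frac12\dist(x_*,\Z)=t_j+o(1)$. With
\eqref{eq:transfer} and $x_*=a+\sum\xi$ we infer
\begin{align*}
\sum_{\cC_j}r&\ge\sum_{\cC_j}\hat d-\im W(\gamma)+\kappa x_*-o(1)\\
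&\ge\sum_T\big(\hat d(T)-\im W(\partial T)\big)
+\sum_{e\text{ left}}\big(\hat d(e)+\im W(e)\big)+\Sigma-o(1)\\
&\ge t_j+c\Big(\sum_T\eps(T)+\sum_{e\text{ left}}\eps(e)+H\Big)-o(1).
\end{align*}
The last line uses Proposition \ref{prop:tri}, Lemma \ref{lem:wall}(i) after a
quarter turn, and Lemma \ref{lem:corner}.

The cells outside the sets $\cC_j$ have nonnegative total residual, by Proposition
\ref{prop:res} and \eqref{eq:transfer}. So \eqref{eq:budget} and Proposition
\ref{prop:quant}(ii) force $\sum_{\cC_j}r=t_j+o(1)$. Thus $H\to0$, and $\eps\to0$
uniformly on $\cC_j$, except possibly on the bottom edges.

Suppose that a cell outside these sets has $\eps\ge\delta>0$. Its distance from
the corners is at least $6R$. Let $z_0$ be its location, or the projection of the
location onto a side if the distance to that side stays bounded. By the pigeonhole
principle, Proposition \ref{prop:quant} applies at $z_0$ with a radius which tends
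to infinity sufficiently slowly. It gives a set $\cC$, disjoint from the $\cC_j$,
whose residual lies in $\Z+o(1)$. This residual is at least $c\delta$. It is at
most $\frac34+o(1)$, since the remaining cells contribute at least $-o(1)$. This
is a contradiction.

Finally, as $H\to0$, the bisectors of the bottom edges in $\cC_j$ are almost
vertical and cannot end on the left side. So these edges are sides of triangles,
and $\eps\to0$ for them as well.

\medskip
\emph{Step 2: Identification of the grid.} We now unfold $X$ to a
$2\sigma\Z^2$-periodic triangulation of the plane. The developing map $Y$ is a
covering of the plane, hence a bijection. It takes the four sides to mirror lines
of the lattice. After exchanging the coordinates if necessary,
$Y(Q)=[0,q'/2]\times[0,p'h]$ with integers $p',q'$. The mean of $\nabla Y$ on
$[-\sigma,\sigma]^2$ is $F=\operatorname{diag}(q'/(2\sigma),p'h/\sigma)$. Since
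$\sum\eps^2\to0$, \eqref{eq:fjm} gives
\begin{equation}\label{eq:small}
\sigma|F-\mathrm{Id}|\to0,\qquad\|\nabla Y-F\|_{L^2([-\sigma,\sigma]^2)}\to0.
\end{equation}
As $\sigma-q/2\to0$ and $\sigma-ph\to0$, we conclude that $p'=p$ and $q'=q$. One
of these numbers is odd. So, after a reflection of $Q$, the map $F^{-1}Y$ labels
$X$ bijectively by $\sigma G_{p,q}$.

\medskip
\emph{Step 3: The contact conditions.} The unit vectors $u=(\sigma/q,\sigma/p)$ and
$v=(-\sigma/q,\sigma/p)$ generate the unfolded grid. The group
$\mathbb T=(\Z u+\Z v)/2\sigma\Z^2$ has order $2pq$. Since $p$ and $q$ are
coprime, each of $u$ and $v$ generates it. This is the property behind the rigid
grids on tori in \cite{CFKS}.

Write the unfolded points as $z+U(z)$, with $z\in\mathbb T$. Let
$\partial_u,\partial_v$ be forward differences, and let all sums and norms refer
to $\mathbb T$. We put
\[
f_1=U\cdot u,\qquad f_2=U\cdot v,\qquad S=\partial_vf_1+\partial_uf_2,\qquad
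E=\|\partial_uU\|_2^2=\|\partial_vU\|_2^2.
\]
The last equality holds by symmetry, and $E\to0$ by \eqref{eq:small}.

The edge from $z$ to $z+u$ is a copy of a pair of points of $X$. Before the
projection onto the sides, its vector was $u+\partial_uU+\Gamma$, where
$|\Gamma|=o(1)$ is comparable to the distances by which the endpoints were moved.
The projection lengthens the edge, so $u\cdot\Gamma\le-c|\Gamma|$. Since $X$ is
separated,
\[
\partial_uf_1\ge c|\Gamma|-\tfrac12|\partial_uU|^2.
\]
As $\sum\partial_uf_1=0$, we deduce that
\begin{equation}\label{eq:l1}
\|\partial_uf_1\|_1\le E,\qquad\|\partial_vf_2\|_1\le E,\qquad\sum|\Gamma|\le CE.
\end{equation}
Because $u$ and $v$ each generate $\mathbb T$, the oscillations of $f_1$ and $f_2$
are at most $E/2$. Hence $|S|\le E$.

Next consider the horizontal edge from $z+v$ to $z+u$. We have
$|u-v|^2=1+2S_0$ with $S_0=D/(2p^2+2q^2)$, and
\[
(u-v)\cdot(\partial_uU-\partial_vU)=\partial_uf_1+\partial_vf_2-S.
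\]
Unless $z$ lies on one of the two vertical mirrors, this edge also comes from a
pair of points of $X$. Separation and \eqref{eq:l1} then show that the sum of
$(S-S_0)_+$ over these $z$ is at most $CE$.

Let $Z$ be the set of the $2p$ points on the vertical mirrors. The sets $Z+ju$,
$0\le j<q$, partition $\mathbb T$. Averaging over $j$, we find
\[
\sum_Z|\partial_vf_1|\le q^{-1}\|\partial_vf_1\|_1+2\|\partial_uf_1\|_1\le C\sqrt E.
\]
The same holds for $\partial_uf_2$. Altogether, $J=(S-S_0)_+$ satisfies
$\|J\|_1\to0$.

\medskip
\emph{Step 4: Conclusion.} We sum the inequality $(S+E)(S_0+J-S)\ge0$ and use
$\sum S=0$. This gives
\[
\|S\|_2^2\le E\big(2pqS_0+2\|J\|_1\big)=\Big(\frac{\sqrt3D}4+o(1)\Big)E.
\]
On the other hand, $\|\partial_uf_1\|_2\le E=o(\sqrt E)$, and the angle between
$u$ and $v$ tends to $60\dg$. Therefore $\|\partial_uf_2\|_2^2=(\frac34+o(1))E$,
and likewise for $\partial_vf_1$. Summation by parts and \eqref{eq:l1} give
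\[
\Big|\sum\partial_vf_1\,\partial_uf_2\Big|
=\Big|\sum_z\partial_uf_1(z-u)\,\partial_vf_2(z-v)\Big|\le E^2.
\]
Thus $\|S\|_2^2=(\frac32+o(1))E$. Since $\sqrt3D/4<\frac32$ for $D\le3$, we must
have $E=0$ for large $p$. Then $U$ is constant, and it vanishes by symmetry. By
\eqref{eq:l1}, the projection moved no point. Hence $X=\sigma G_{p,q}$, contrary
to the choice of the sequence.
\end{proof}

\end{document}
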